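\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\la}{\lambda}

\title[Ueno-type manifolds and binary cubics]{On the unirationality and rationality of the Ueno-type fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Catanese, Oguiso and Verra that the Ueno-type manifold $X_{4,6}$ is unirational. This manifold resolves the quotient of the fourth power of the equianharmonic elliptic curve by a diagonal automorphism of order $6$. The proof rests on the fact that a binary cubic form is determined by four values. One more step shows that $X_{4,6}$ is rational. We also obtain the unirationality of $X_{5,6}$.
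\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ of characteristic $\neq 2,3$ which contains a primitive cube root of unity $\omega$. Rationality and unirationality are meant over $k$. (For characteristic $2$, where the Weierstrass model below is singular, see Remark \ref{char2}.)

We need two normal forms of the equianharmonic elliptic curve. The first is the projective cubic $E(6)$ with affine equation and automorphism
$$V^2=U^3-1,\qquad g_6(U,V)=(\omega U,-V).$$
The second is the Fermat cubic $C$, with affine equation
$$x^3+y^3=1 .$$
It is preserved by the group $G\subset GL(2,k)$ of the $18$ linear maps
$$(x,y)\mapsto(\omega^ix,\omega^jy),\qquad (x,y)\mapsto(\omega^iy,\omega^jx).$$
All actions on powers of these curves will be diagonal.

\begin{defin}
The {\bf Ueno-type manifold} $X_{n,6}$ is the resolution of $E(6)^n/\langle g_6\rangle$ obtained by blowing up the singular points. Its function field is $k(E(6)^n)^{g_6}$.
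\end{defin}

Over $\CC$, Ueno's arguments (\cite{Ue75}) give Kodaira dimension $0$ for $n\geq 6$, so that unirationality is possible only for $n\leq 5$. Rationality for $n\le 2$ is classical. Oguiso and Truong (\cite{OT15}) proved it for $n=3$ and asked about $n=4,5$. The analogous threefold for the automorphism of order $4$ was shown to be unirational in \cite{COT14} and rational in \cite{CT13}.

Our main purpose is a simpler proof of the following result.

\begin{theorem}[Catanese, Oguiso and Verra \cite{COV15}]\label{thm1}
The fourfold $X_{4,6}$ is unirational over $k$.
\end{theorem}

The method also answers two questions raised in \cite{COV15}.

\begin{theorem}\label{thm2}
The fourfold $X_{4,6}$ is rational over $k$.
\end{theorem}

\begin{theorem}\label{thm3}
The fivefold $X_{5,6}$ is unirational over $k$.
\end{theorem}

Mellit (\cite{Me17}) derived these two statements over $\CC$ from conjectural counts of rational curves, supported by computer experiments. We know of no earlier unconditional proof. His conjectures also predict a positive answer to the next question, which we leave open.

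\begin{question}\label{quest}
Is the function field of $X_{5,6}$ purely transcendental?
\end{question}

Let us compare the two proofs of Theorem \ref{thm1}. In \cite{COV15} the function field is presented by seven generators and three relations. Four successive transformations turn it into the function field of a cubic surface over $k(s_3,s_4)$, and Segre's unirationality theorem (\cite{Seg43}) is then applied to this surface.

We need neither equations for $X_{4,6}$ nor any result on cubic surfaces. Four general vectors of the plane lie on exactly one curve $F=1$ with $F$ a binary cubic form. Writing $F$ as a sum of two cubes gives a linear change of coordinates, unique up to $G$, which takes this curve to $C$. So $C^4/G$ is birationally the space of four vectors modulo $GL(2)$, and this space is rational. Finally, a classical $3$-isogeny maps $C^4/G$ onto $E(6)^4/\langle g_6\rangle$.

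The ingredients are old. The decomposition into two cubes is Sylvester's (\cite{Sy51}). The passage from $F=1$ to a Weierstrass cubic is familiar from Mordell's work (\cite{Mo69}). Fitting a curve through prescribed points is a standard way to build elliptic curves of large rank; for $j=0$ see Mestre's construction, recalled in \cite[\S5]{LYW19}. What we add is their application to the Ueno-type quotients.

\section{Proof of Theorem \ref{thm1}}

Here only $n=4$ matters, but for later use we allow any $n\geq4$. Put
$$K:=k(C^n)=k(x_1,y_1,\dots,x_n,y_n),\qquad x_i^3+y_i^3=1 .$$

\begin{lemma}\label{lem1}
The field $k(X_{n,6})$ embeds over $k$ into $K^G$.
\end{lemma}

\begin{proof}
On $C$ we have $(x^3-y^3)^2=1-4(xy)^3$. Hence
$$U_i=\sqrt[3]{4}\;x_iy_i,\qquad V_i=\sqrt{-1}\,(x_i^3-y_i^3)$$
defines a dominant map $C^n\to E(6)^n$ over $\bar k$. The field $k(X_{n,6})$ is generated over $k$ by the $g_6$-invariant monomials, namely those whose total degree in the $U_i$ is divisible by $3$ and whose total degree in the $V_i$ is even. In the pull back of such a monomial both radicals disappear, so it lies in $K$. It is $G$-invariant, because an element of $G$ multiplies all the $x_iy_i$ by one cube root of unity and all the $x_i^3-y_i^3$ by one sign.
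\end{proof}

The vectors $v_i:=(x_i,y_i)\in K^2$ are pairwise linearly independent, since their slopes are nonconstant functions on different factors of $C^n$. Define $a_i,b_i\in K$ by
\begin{equation}\label{ab}
v_i=a_iv_1+b_iv_2\qquad(3\leq i\leq n).
\end{equation}

\begin{lemma}\label{lem2}
$K^G=k(a_3,b_3,\dots,a_n,b_n)$.
\end{lemma}

\begin{proof}
Call $L$ the field on the right. An element of $G$ acts on all the $v_i$ by the same linear map, so $L\subseteq K^G$. As $[K:K^G]=|G|=18$, it suffices to prove $[K:L]\leq 18$.

Set $\xi:=x_2/x_1$ and $\eta:=y_2/y_1$; then $\xi\neq\eta$. Consider the form
\begin{equation}\label{F}
\begin{aligned}
F(s,t)&:=(sx_1+tx_2)^3+(sy_1+ty_2)^3\\
&\phantom{:}=m_0s^3+3m_1s^2t+3m_2st^2+m_3t^3,
\end{aligned}
\end{equation}
where $m_j=x_1^3\xi^j+y_1^3\eta^j$. By (\ref{ab}) it takes the value $1$ at the four pairwise independent vectors
$$(1,0),\ (0,1),\ (a_3,b_3),\ (a_4,b_4)\ \in L^2 .$$
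This is a linear system over $L$ for $m_0,\dots,m_3$. It is nonsingular, because a nonzero binary cubic has at most three zeros on $\PP^1$. Therefore all $m_j$ lie in $L$.

Next, the identities
$$m_{j+2}=(\xi+\eta)\,m_{j+1}-\xi\eta\, m_j\qquad(j=0,1)$$
form a linear system over $L$ for $\xi+\eta$ and $\xi\eta$, with determinant
$$m_0m_2-m_1^2=x_1^3y_1^3(\xi-\eta)^2\neq0 .$$
So $\xi+\eta,\ \xi\eta\in L$, and $L':=L(\xi,\eta)$ has degree at most $2$ over $L$.

Finally, $m_0=x_1^3+y_1^3$ and $m_1=\xi x_1^3+\eta y_1^3$ show that $x_1^3,y_1^3\in L'$. The field $L'(x_1,y_1)$ contains $x_2=\xi x_1$ and $y_2=\eta y_1$, so it equals $K$ by (\ref{ab}). Thus $[K:L]\leq 2\cdot3\cdot3=18$.
\end{proof}

Now let $n=4$. The field $K^G=k(a_3,b_3,a_4,b_4)$ has transcendence degree $4$ and four generators, so it is purely transcendental over $k$. By Lemma \ref{lem1} it contains $k(X_{4,6})$. This proves Theorem \ref{thm1}. \qed

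\section{A smaller isogeny and the rationality of $X_{4,6}$}

The map of Lemma \ref{lem1} divides every factor of $C^n$ by a translation of order $3$. We obtain a birational statement if we divide only by the simultaneous translation.

Write $C=\{x^3+y^3=z^3\}\subset\PP^2$ and take $O=(1:-1:0)$ as the origin of the group law. The group $G$ is generated by
$$g(x,y)=(\omega^2y,\omega^2x),\qquad \tau(x,y)=(\omega x,\omega^2y).$$
Since $g$ fixes $O$, it is a group automorphism of $C$.

\begin{lemma}\label{lem3}
$k(X_{n,6})\cong K^{g}$ over $k$.
\end{lemma}

\begin{proof}
By the identity $3(x-y)^2(x+y)+(x+y)^3=4(x^3+y^3)$, the projective transformation
$$U=\frac{\sqrt[3]{4}}{x+y},\qquad V=\sqrt3\;\frac{x-y}{x+y}$$
gives an isomorphism $\varphi:C\to E(6)$ over the Galois extension $k(\sqrt[3]4,\sqrt3)$ of $k$. It satisfies $\varphi\circ g=g_6\circ\varphi$, and each Galois conjugate of $\varphi$ has the form $g_6^j\circ\varphi$. The induced isomorphism $C^n/\langle g\rangle\to E(6)^n/\langle g_6\rangle$ is therefore Galois invariant, hence defined over $k$.
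\end{proof}

\begin{lemma}\label{lem4}
$K^{g}\cong K^G$ over $k$.
\end{lemma}

\begin{proof}
The fixed points of $\tau$ in $\PP^2$ are the three coordinate points, and none lies on $C$. So the morphism $p\mapsto\tau(p)-p$ omits $O$ and is constant. Thus $\tau$ is the translation by a point $e$ of order $3$.

The kernel of the endomorphism $p\mapsto p-g^2(p)$ is the fixed scheme on $C$ of $g^2(x:y:z)=(\omega x:\omega y:z)$. This consists of the three reduced points cut out by $z=0$, which form the $\tau$-orbit $\{O,e,2e\}$. Hence the endomorphism
$$\Phi(p_1,\dots,p_n):=(p_1-g^2(p_1),\ p_2-p_1,\ \dots,\ p_n-p_1)$$
of $C^n$ has as its kernel the reduced group generated by $(e,\dots,e)$. It is therefore a separable isogeny, and $\Phi^*$ maps $K$ isomorphically onto $K^\tau$. Since $\Phi$ commutes with $g$, the image of $K^g$ is $K^\tau\cap K^g=K^G$.
\end{proof}

Lemmas \ref{lem2}, \ref{lem3} and \ref{lem4} give
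\begin{equation}\label{field}
k(X_{n,6})\cong k(a_3,b_3,\dots,a_n,b_n)\qquad(n\geq4),
\end{equation}
and the case $n=4$ is Theorem \ref{thm2}. \qed

\begin{rem}\label{char2}
In characteristic $2$ the pair $(C,g)$ is still an elliptic curve with an automorphism of order $6$, so one can define $X_{n,6}$ birationally as $C^n/\langle g\rangle$. Lemmas \ref{lem2} and \ref{lem4} and the next section use only that $\operatorname{char}k\neq3$ and $\omega\in k$. With this definition all three theorems hold in characteristic $2$ as well.
\end{rem}

\section{The case $n=5$}

For Theorem \ref{thm3}, and only there, we use a result on cubic hypersurfaces.

\begin{theorem}[Koll\'ar {\cite[Theorem 1]{Ko02}}]\label{kollar}
Over any field $M$, a smooth cubic hypersurface of dimension at least $2$ which has an $M$-point is unirational over $M$.
\end{theorem}

Let $n=5$ and identify $k(X_{5,6})$ with the field (\ref{field}). For $i=3,4,5$ define
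$$r:=\frac{b_3}{a_3},\qquad \la_i:=\frac{b_i}{r\,a_i},\qquad w_i:=\frac1{a_i}.$$
Since the $v_i$ are pairwise independent, these expressions make sense, and $\la_3=1,\la_4,\la_5$ are distinct and nonzero. Put $M:=k(\la_4,\la_5)$.

\begin{lemma}\label{lem5}
The elements $\la_4,\la_5$ are algebraically independent over $k$, and $k(X_{5,6})$ is the function field of a smooth diagonal cubic threefold over $M$ having an $M$-point.
\end{lemma}

\begin{proof}
From $a_i=1/w_i$ and $b_i=\la_ir/w_i$ we get $k(X_{5,6})=M(r,w_3,w_4,w_5)$. In (\ref{F}) we have $m_0=m_3=1$, so dividing $F(a_i,b_i)=1$ by $a_i^3$ gives
$$w_i^3-\la_i^3r^3-1=(3m_1r)\la_i+(3m_2r^2)\la_i^2 .$$
Consequently
\begin{equation}\label{cubic}
\det\begin{pmatrix}
\la_3&\la_3^2&w_3^3-\la_3^3r^3-1\\
\la_4&\la_4^2&w_4^3-\la_4^3r^3-1\\
\la_5&\la_5^2&w_5^3-\la_5^3r^3-1
\end{pmatrix}=0 .
\end{equation}
This is a linear relation over $M$ among $w_3^3,w_4^3,w_5^3,r^3,1$. Up to sign, its five coefficients are
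$$\la_i\la_j(\la_j-\la_i)\quad(3\le i<j\le5),\qquad \la_3\la_4\la_5\Delta,\qquad\Delta,$$
where $\Delta=\prod_{i<j}(\la_j-\la_i)$. None of them vanishes. So the projective closure $W\subset\PP^4_M$ of (\ref{cubic}) is a smooth, hence irreducible, diagonal cubic. It contains the point $r=0$, $w_3=w_4=w_5=1$.

By (\ref{cubic}) the transcendence degree of $k(X_{5,6})$ over $M$ is at most $3$, while that of $M$ over $k$ is at most $2$. Their sum is $5$, so both bounds are attained. Thus $\la_4,\la_5$ are algebraically independent and $(r,w_3,w_4,w_5)$ is the generic point of $W$.
\end{proof}

By Theorem \ref{kollar}, the field $k(X_{5,6})=M(W)$ lies in a purely transcendental extension of $M$ of finite transcendence degree. Since $M$ is purely transcendental over $k$, Theorem \ref{thm3} follows. \qed

\begin{thebibliography}{LYW19}

\bibitem[COT14]{COT14} F. Catanese, K. Oguiso and T. T. Truong, \textit{Unirationality of Ueno-Campana's threefold}, Manuscripta Math. {\bf 145} (2014), 399--406, arXiv:1310.3569.

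\bibitem[COV15]{COV15} F. Catanese, K. Oguiso and A. Verra, \textit{On the unirationality of higher dimensional Ueno-type manifolds}, Rev. Roumaine Math. Pures Appl. {\bf 60} (2015), arXiv:1506.01925.

\bibitem[CT13]{CT13} J.-L. Colliot-Th\'el\`ene, \textit{Rationalit\'e d'un fibr\'e en coniques}, arXiv:1310.5402.

\bibitem[Ko02]{Ko02} J. Koll\'ar, \textit{Unirationality of cubic hypersurfaces}, J. Inst. Math. Jussieu {\bf 1} (2002), 467--476, arXiv:math/0005146.

\bibitem[LYW19]{LYW19} A. Levin, Yan Shengkuan and L. Wiljanen, \textit{Quadratic fields with a class group of large $3$-rank}, arXiv:1910.12276.

\bibitem[Me17]{Me17} A. Mellit, \textit{Rationality proofs by curve counting}, arXiv:1705.02931.

\bibitem[Mo69]{Mo69} L. J. Mordell, \textit{Diophantine equations}, Academic Press, London-New York, 1969.

\bibitem[OT15]{OT15} K. Oguiso and T. T. Truong, \textit{Explicit examples of rational and Calabi-Yau threefolds with primitive automorphisms of positive entropy}, J. Math. Sci. Univ. Tokyo {\bf 22} (2015), 361--385, arXiv:1306.1590.

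\bibitem[Seg43]{Seg43} B. Segre, \textit{A note on arithmetical properties of cubic surfaces}, J. London Math. Soc. {\bf 18} (1943), 24--31.

\bibitem[Sy51]{Sy51} J. J. Sylvester, \textit{On a remarkable discovery in the theory of canonical forms and of hyperdeterminants}, Philos. Mag. (4) {\bf 2} (1851), 391--410.

\bibitem[Ue75]{Ue75} K. Ueno, \textit{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math. {\bf 439}, Springer, Berlin-New York, 1975.

\end{thebibliography}
\end{document}
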